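\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\e}{\varepsilon}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title[Lower bounds for composite and variance reduced sampling]
{Polynomial lower bounds for composite and variance reduced log-concave sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Variance reduced and proximal methods solve a problem by repeatedly solving a simpler surrogate. In optimization the number of repetitions is independent of the dimension. We prove that in sampling it is polynomial in the dimension. Sampling from $e^{-f-g}$ on $\R^d$, where $f$ is known and has condition number $2\le\kappa\le cd$, requires $\Omega(\kappa^{2/3}d^{1/3}/\log d)$ calls to a restricted Gaussian oracle for $g$. Polynomial lower bounds persist when the values, derivatives and proximal map of $g$ are also available. For finite sums in high dimension, $\Omega(\sqrt\kappa)$ snapshots are necessary even if every proper sub-sum can be sampled exactly.
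\end{abstract}

\maketitle

\section{Introduction}

Given functions $\psi_1,\dots,\psi_n:\R^d\to\R$, we wish to draw a sample from
\[
\pi(x)\propto e^{-P(x)},\qquad P=\frac1n\sum_{i=1}^n\psi_i .
\]
For a nonempty set $I\subseteq[n]=\{1,\dots,n\}$, write $P_I=|I|^{-1}\sum_{i\in I}\psi_i$. The stochastic variance reduced gradient Langevin dynamics (SVRG-LD) of \cite{Dubey}, modelled on \cite{JZ}, alternates between two operations.
\begin{itemize}
\item[(1)] The external iteration takes a snapshot $\tilde x$ and computes $\nabla P(\tilde x)$.
\item[(2)] The internal iteration uses mini-batches $I$ and standard Gaussian vectors $\xi$ to update
\[
x\leftarrow x-\eta\big(\nabla P_I(x)+\nabla(P-P_I)(\tilde x)\big)+\sqrt{2\eta}\,\xi .
\]
\end{itemize}
The method thus splits the potential as
\begin{equation}\label{split}
P=f+g,
\end{equation}
where $g=P_I$ is a cheap surrogate and the remainder $f=P-P_I$ is linearized at the snapshot. The same splitting defines composite sampling, where $g$ is a regularizer or a constraint. We ask how much such a splitting can achieve when the surrogate can be sampled \emph{exactly}.

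\subsection{Literature review}
Convergence rates for SVRG-LD appear in \cite{CFMBJ,KS}. Chen, Lu and Xu \cite{CLX} approximated it in Wasserstein-1 distance by a stochastic delay equation, uniformly over the external iterations, in order to explain its variance reduction effect. High-accuracy samplers for finite sums are given in \cite{LST,CCDR}, and \cite{CCDR} asks for the optimal complexity.

In optimization the splitting \eqref{split} is well understood. If $g$ plus a quadratic can be minimized, the number of such minimizations depends only on the smoothness of $f$ relative to the strong convexity, and on the accuracy \cite{Nesterov}. Preconditioning by a subsample \cite{SSZ} rests on this fact.

The sampling counterpart of the proximal map is the restricted Gaussian oracle (RGO) of \cite{STL,LST}. With this oracle, composite sampling takes $\tilde O(\kappa d)$ calls \cite{LST}, which Liu and Chewi \cite{LC} improved to $\tilde O(\kappa\sqrt d)$. For smooth targets much more is now known. From a warm start, $\tilde O(\sqrt\kappa\,d^{1/4})$ queries suffice \cite{CCLZ,YGC}. At condition number $2$ and constant accuracy, $d^{o(1)}$ queries suffice \cite{OpenAI}; see also \cite{Guo}. One would like to extend these bounds to composite targets, as is possible in optimization.

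For exact first-order oracles, Gaussian targets give a lower bound of order $\min\{\sqrt\kappa,d\}$ \cite{CDLLN}. At constant condition number, Zhou and Suzuki \cite{ZS} prove that $\exp(\Omega(\log^{1/3}d))$ queries are needed, and Dogariu \cite{Dogariu} proves that $\Omega(\log d)$ parallel rounds are needed. Lower bounds for noisy gradients are in \cite{CBL,CCDR}. We know of no earlier lower bound that is polynomial in $d$ for arbitrary algorithms equipped with an RGO.

\subsection{Our motivations, contributions and methods}
An exact sampler for the surrogate is an idealized internal iteration, with no discretization error and no mixing time. A lower bound against it therefore locates the obstacle in the splitting itself. We prove three such bounds, each for arbitrary randomized adaptive algorithms.
\begin{itemize}
\item Composite sampling needs $\Omega(\kappa^{2/3}d^{1/3}/\log d)$ RGO calls, even from a warm start (Theorem \ref{T1}). Hence neither the $d^{o(1)}$ bound nor the $d^{1/4}$ bound extends to this model.
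\item If the values and all derivatives of $g$ can be queried as well, $\Omega(d^{1/7}/\log d)$ queries are still needed (Theorem \ref{T2}).
\item For finite sums whose components have almost identical Hessians, $\Omega(\sqrt\kappa)$ snapshots are needed, even with exact proximal maps and polynomially many free exact samples from proper sub-sums (Theorem \ref{T3}).
\end{itemize}

All three proofs use one device. We put a weak ripple of high frequency $\omega$ into $f$. Under $\pi$ this ripple shifts a certain statistic by many standard deviations, and we let $g$ carry information only at points where the shift is present. A Gaussian of variance much larger than $\omega^{-2}$ erases the shift, wherever it is centred. A Gaussian of smaller variance is too narrow to learn much about $g$. So there is no scale at which the RGO is useful.

Several ingredients come from earlier work. Cosine ripples were used against the Metropolis-adjusted Langevin algorithm in \cite{CLACLR}. Gates that open only when a statistic takes its typical value appear in \cite{ZS,Dogariu}. Behind our gate we place variants of the chains of Nemirovski \cite{Nemirovski} and of Woodworth and Srebro \cite{WS}. The new point is that the gate is completely known to the algorithm, and a sampling oracle is still unable to exploit it.

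\subsection{Our assumptions}

\begin{assumption}[Composite potentials]\label{A1}
We have $P=f+g$, where $g$ and $P$ are $1$-strongly convex and $\|\nabla^2f\|\le\beta$. The algorithm knows the whole function $f$ and the minimizer $x^*$ of $P$.
\end{assumption}

\begin{assumption}[Similar finite sums]\label{A2}
For every $i\in[n]$, we have $I_d\preceq\nabla^2\psi_i\preceq\kappa I_d$ and $\|\nabla^2\psi_i-\nabla^2P\|\le\beta$.
\end{assumption}

For a strongly convex function $u$, a number $\lambda\ge0$ and a vector $w\in\R^d$, put
\[
u_{\lambda,w}(x)=u(x)+\tfrac\lambda2|x|^2-\langle w,x\rangle .
\]
We consider three kinds of query to $u$.
\begin{itemize}
\item A \emph{sampling query} $(\lambda,w)$ returns a fresh draw from the density proportional to $e^{-u_{\lambda,w}}$. For $\lambda>0$ this is the RGO with step $1/\lambda$ and centre $w/\lambda$.
\item A \emph{local query} $x$ returns the germ of $u$ at $x$. This includes the value, the subdifferential and all existing derivatives.
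\item A \emph{proximal query} $(\lambda,w)$ returns the minimizer of $u_{\lambda,w}$.
\end{itemize}
Algorithms are measurable, randomized and adaptive, with unlimited computation. Queries are counted in the worst case. A \emph{sampler} for a class of potentials is an algorithm whose output is within total variation distance $1/4$ of $\pi$ for every member of the class.

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The letters $c,C$ denote positive absolute constants that may change between occurrences. A real random variable $X$ is \emph{$v$-subgaussian} if $\E e^{\theta(X-\E X)}\le e^{v\theta^2/2}$ for all $\theta\in\R$. We use the following standard facts \cite{BGL,BLM}.
\begin{itemize}
\item If $X_1,\dots,X_m\in[-1,1]$ are independent, then $m^{-1/2}\sum_lX_l$ is $1$-subgaussian (Hoeffding).
\item A $1$-Lipschitz function of $\cN(p,vI)$ is $v$-subgaussian and has variance at most $v$.
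\item If $\rho$ is $\alpha$-strongly log-concave and $\rho'\propto e^{-u}\rho$, then Pinsker's inequality and the logarithmic Sobolev inequality give
\begin{equation}\label{lsi}
2\,\TV(\rho',\rho)^2\le\KL(\rho'\,\|\,\rho)\le\frac1{2\alpha}\E_{\rho'}|\nabla u|^2 .
\end{equation}
\end{itemize}

Section 2 states the results, Section 3 proves them, and Section 4 lists what remains open. The auxiliary lemmas are proved in Appendices A and B.

\section{Motivation and main results}

Under Assumption \ref{A1}, the proximal gradient method minimizes $P$ with $O(1+\beta)$ proximal queries to $g$ per halving of the error, in any dimension. For sampling, the natural first attempt is the law
\[
\nu\propto\exp\big(-g(x)-\langle\nabla f(x^*),x\rangle\big),
\]
which costs one sampling query. When $g=P_I$, it is the equilibrium of the continuous-time internal iteration of SVRG-LD with snapshot $x^*$ and a fixed mini-batch. Since $\nu$ is $1$-strongly log-concave with mode $x^*$, we have $\E_\nu|x-x^*|^2\le d$, and \eqref{lsi} yields
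\begin{equation}\label{onecall}
\TV(\nu,\pi)\le\tfrac12\beta\sqrt d .
\end{equation}
So one query suffices when $\beta^2d\le1/4$. Our main result shows that once $\beta^2d$ exceeds $C\log^3d$, the cost grows polynomially in $\beta^2d$.

\begin{theorem}\label{T1}
There are absolute constants $c,C>0$ with the following property. Suppose that $d\ge C$, $\beta^2d\ge C\log^3d$ and $\beta\le cd$. Under Assumption \ref{A1}, every sampler that accesses $g$ through sampling queries needs at least
\[
c\,\frac{(\beta^2d)^{1/3}}{\log d}
\]
queries. This holds already for one convex function $f$ and two smooth functions $g_{+1},g_{-1}$ with $I_d\preceq\nabla^2g_{\pm1}\preceq3I_d$. Both targets have $x^*=0$, and both have density ratio in $[1/C,C]$ with respect to one known distribution.
\end{theorem}

\begin{remark}
It is common to put the strong convexity into $f$. If $|x|^2/2$ is moved from $g_{\pm1}$ to $f$, then $g_{\pm1}$ stays convex and $f$ has condition number at most $\kappa=1+\beta$. The proof is unchanged, because \eqref{var} below holds for every variance. This gives the bound $\Omega(\kappa^{2/3}d^{1/3}/\log d)$ for $2\le\kappa\le cd$.
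\end{remark}

No fixed number of bounded derivatives removes the polynomial cost. The case $r=4$ below is the smoothness of $P$ assumed in \cite{CLX}.

\begin{corollary}\label{C1}
Fix an integer $r\ge2$ and let $d$ be large. Restrict Assumption \ref{A1} to instances with $\|\nabla^kf\|\le1$ and $\|\nabla^kg\|\le C_r$ for $2\le k\le r$, where $C_r$ is a suitable constant. Then every sampler that accesses $g$ through sampling queries needs at least $c\,d^{1/(r+1)}/\log d$ of them.
\end{corollary}

Sampling queries have random answers, and one may suspect that this noise causes the lower bound. The next theorem shows that exact information does not remove the polynomial cost.

\begin{theorem}\label{T2}
Let $d$ be large and $\beta=1$. Under Assumption \ref{A1}, every sampler that makes sampling and local queries to $g$ needs at least $\lfloor d^{1/7}/\log d\rfloor$ queries in total.
\end{theorem}

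We return to finite sums. In a \emph{snapshot}, the algorithm either names a point or obtains one from a proximal query to $P_I$, for any nonempty $I\subseteq[n]$. It then receives the germs of all of $\psi_1,\dots,\psi_n$ at that point. The choice $I=[n]$ is allowed, so a single snapshot minimizes $P$.

\begin{theorem}\label{T3}
Let $\kappa$ exceed an absolute constant. Let $n\ge2$, $T\ge1$, $0<\beta\le1$ and $d\ge(n\kappa T/\beta)^{55}$. Under Assumption \ref{A2}, consider a sampler that takes snapshots and makes at most $T$ sampling queries to sub-sums $P_I$ with $\emptyset\ne I\subsetneq[n]$. Then it needs more than $\sqrt\kappa/500$ snapshots.
\end{theorem}

\begin{corollary}\label{C2}
Let $d$ be large and $\beta=1$. Under Assumption \ref{A1}, every sampler that makes sampling, local and proximal queries to $g$ needs at least $c\,d^{1/165}$ queries in total.
\end{corollary}

We have not optimized the exponents $55$ and $1/165$.

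\section{The proofs of the main results}

We first construct the gate. We then place behind it a single bit, a nonsmooth chain and a smooth chain, which give Theorems \ref{T1}, \ref{T2} and \ref{T3} respectively.

\subsection{A gate that wide Gaussians cannot open}
Fix a smooth function $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac12]$ and $\chi=1$ on $[1,\infty)$. Given $m\ge2$, $\omega>0$ and $0<\e\le1/10$, define for $z\in\R^m$
\begin{equation}\label{gate}
H(z)=-\frac1{\sqrt m}\sum_{l=1}^m\cos(\omega z_l),\qquad
S=\frac{\e\sqrt m}{8},\qquad
\Gamma(z)=\chi\Big(\frac{H(z)}S\Big).
\end{equation}
Since $H(0)=-\sqrt m$, the gate $\Gamma$ vanishes near the origin. The next two lemmas are proved in Appendix A.

\begin{lemma}\label{Lgate}
Suppose that $S\ge4$.
\begin{itemize}
\item[(i)] Let $Z\sim\cN(p,vI_m)$, with any centre $p$ and with $v\omega^2\ge\log m$. Then $\E H(Z)\le1$ and $\PP(H(Z)>S/2)\le e^{-S^2/32}$.
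\item[(ii)] Let $Z_1,\dots,Z_m$ be independent, each with density proportional to $\exp(-\frac{t^2}{2v}-\e\cos\omega t)$, where $e^{-v\omega^2/2}\le\e/20$. Then $\PP(H(Z)<S)\le e^{-S^2/2}$.
\item[(iii)] We have $|\nabla H|\le\omega$ and $\|\nabla^kH\|\le\omega^k/\sqrt m$ for $k\ge2$. Moreover, $|\nabla\Gamma|\le C\omega/S$ and $\|\nabla^2\Gamma\|\le C\omega^2/S^2$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{Ltilt}
The following statements hold.
\begin{itemize}
\item[(i)] Let $X$ be $v$-subgaussian with mean $\mu$, and let $\ell:\R\to\R$ be $s$-Lipschitz. After reweighting by $e^{-\ell(X)}$ and normalizing, the event $\{X>\mu+t\}$ has probability at most $e^{st-t^2/(2v)}$ for every $t>0$.
\item[(ii)] If $\rho'\propto e^{-u}\rho$ with $u\ge0$, then $X\sim\rho$ and $X'\sim\rho'$ can be coupled so that $X'=X$ whenever $u(X)=0$.
\item[(iii)] If $Y\sim\cN(0,\frac12I)$ and $\PP(Y+u\in E)\ge\frac12$ for a fixed vector $u$, then $\PP(Y\in E)\ge\frac14e^{-2|u|^2}$.
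\end{itemize}
\end{lemma}

\subsection{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the two instances.}
Let $\phi(y)=\frac{a^2}2\tanh(y/a)$. This function is odd and bounded, has bounded derivatives, and satisfies $|\phi''|\le\frac12$. For $y>0$ we have $\phi(y)\to\infty$ as $a\to\infty$. By dominated convergence we can fix an absolute constant $a$ such that
\begin{equation}\label{phi}
\E\big[e^{-\phi(Y)}1_{\{Y\ge0\}}\big]\le\tfrac1{20},\qquad Y\sim\cN(0,\tfrac12).
\end{equation}
Write $x=(y,z)\in\R\times\R^m$ with $m=d-1$. For an absolute constant $C_1\ge1$, set
\[
\omega=\Big(\frac{\beta\sqrt m}{16C_1}\Big)^{1/3},\qquad
\e=\frac\beta{2\omega^2},\qquad\text{so that}\qquad S=C_1\omega .
\]
For $\sigma\in\{-1,0,1\}$, define
\[
f(x)=\frac\beta4|z|^2+\e\sum_{l=1}^m\cos(\omega z_l),\qquad
G(x)=\Gamma(z)\phi(y),\qquad g_\sigma(x)=|x|^2+\sigma G(x).
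\]
Then $0\preceq\nabla^2f\preceq\beta I_d$. Lemma \ref{Lgate}(iii) gives $|G|+|\nabla G|\le C$ and $\|\nabla^2G\|\le\frac12+C/C_1$. Fix $C_1$ so large that $\|\nabla^2G\|\le1$. Then $I_d\preceq\nabla^2g_\sigma\preceq3I_d$. The origin is a critical point of $f+g_\sigma$, and hence its minimizer.

Note that $\e=\frac12(16C_1)^{2/3}(\beta/m)^{1/3}$ and that $\omega^2$ is of order $(\beta^2d)^{1/3}$. With suitable constants in the hypotheses of the theorem, we therefore have
\begin{equation}\label{range}
\e\le\tfrac1{100},\qquad\omega^2\ge8\log(20d),\qquad S\ge4 .
\end{equation}

\emph{Step 2: the targets are far apart.}
Let $\pi_\sigma\propto e^{-f-g_\sigma}$. Since $G$ is bounded, $\pi_{\pm1}/\pi_0\in[1/C,C]$. Under $\pi_0$, the coordinate $y\sim\cN(0,\frac12)$ is independent of $z$, and $z$ has the law in Lemma \ref{Lgate}(ii) with $v=2/(4+\beta)$. That lemma applies, because \eqref{range} and $\e=8S/\sqrt m\ge1/d$ give
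\[
e^{-\omega^2/(4+\beta)}\le\max\big\{e^{-\omega^2/8},\,e^{-1/(4\e)}\big\}\le\frac\e{20}.
\]
Hence $\pi_0(\Gamma\ne1)\le e^{-8}\le\frac1{20}$.

As $\phi$ is odd, $\E_{\pi_0}G=0$, so $\E_{\pi_0}e^{-\sigma G}\ge1$ by Jensen's inequality. Moreover, $\sigma G\ge0$ when $\sigma y\ge0$. By \eqref{phi}, for $\sigma=\pm1$,
\begin{equation}\label{far}
\pi_\sigma(\sigma y\ge0)\le\E_{\pi_0}\big[e^{-\sigma G}1_{\{\sigma y\ge0\}}\big]
\le\tfrac1{20}+\pi_0(\Gamma\ne1)\le\tfrac1{10}.
\end{equation}

\emph{Step 3: every query is nearly uninformative.}
A sampling query to $g_\sigma$ returns a draw from $\rho_\sigma\propto e^{-\sigma G}\rho_0$, where $\rho_0=\cN(p,vI_d)$ is determined by the query. We claim that for all $p\in\R^d$ and all $v>0$,
\begin{equation}\label{var}
\Var_{\rho_0}(G)\le\frac{C\log d}{\omega^2}.
\end{equation}
If $v\omega^2<\log m$, this follows from $|\nabla G|\le C$. If $v\omega^2\ge\log m$, then Lemma \ref{Lgate}(i) gives
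\[
\Var_{\rho_0}(G)\le C\rho_0(\Gamma\ne0)\le Ce^{-S^2/32}\le C/\omega^2 .
\]
This proves \eqref{var}. Since $G$ is bounded,
\[
\KL(\rho_\sigma\,\|\,\rho_0)
\le\frac{\Var_{\rho_0}(e^{-\sigma G})}{(\E_{\rho_0}e^{-\sigma G})^2}
\le e^{4\sup|G|}\,\Var_{\rho_0}(G)\le\frac{C\log d}{\omega^2}.
\]

\emph{Step 4: conclusion.}
Consider an algorithm with $T$ queries. Let $\PP_\sigma$ be the joint law of its random seed and transcript when the oracle uses $g_\sigma$, and let $\hat y$ be the first coordinate of its output. Choose $\sigma\in\{-1,1\}$ with $\PP_0(\sigma\hat y\ge0)\ge\frac12$.

The chain rule for relative entropy gives $\KL(\PP_\sigma\,\|\,\PP_0)\le CT\omega^{-2}\log d$. If $T\le c\,\omega^2/\log d$, Pinsker's inequality then yields $\PP_\sigma(\sigma\hat y\ge0)\ge\frac25$. By \eqref{far}, the output is at total variation distance at least $\frac3{10}>\frac14$ from $\pi_\sigma$.
\end{proof}

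\begin{proof}[Proof of Corollary \ref{C1}]
Use the same instances, with $\beta$ chosen so that $\omega=c_0d^{1/(2r+2)}$ for a small absolute constant $c_0$. For large $d$ and $2\le k\le r$,
\[
\|\nabla^kf\|\le2\e\omega^k=\frac{16C_1\omega^{k+1}}{\sqrt m}\le1,\qquad
\frac{\|\nabla^kH\|}S\le\frac{\omega^{k-1}}{\sqrt m}\le1,\qquad
\frac{|\nabla H|}S\le1 .
\]
The chain rule now bounds $\|\nabla^kg_\sigma\|$ by a constant $C_r$. Also $\beta\le1$ and $\beta^2d$ is of order $\omega^6$, so Theorem \ref{T1} applies and gives the bound $c\,\omega^2/\log d$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
In this subsection $o(1)$ refers to $d\to\infty$.

\emph{Step 1: the instance.} Set
\[
\Delta=\log d,\quad N=\lfloor d^{1/7}/\log d\rfloor,\quad A=150N^2\Delta,\quad D=\lceil A^2\rceil .
\]
In \eqref{gate} take $m=d-ND\ge d/2$, $\omega^2=16A$ and $\e=1/(2\omega^2)$. Then $S=\sqrt m/(16\omega^2)$, and
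\begin{equation}\label{Sbig}
AN\Delta/S^2\le CN^7\Delta^4/d=o(1).
\end{equation}
Write $x=(y_1,\dots,y_N,z)$ with $y_j\in\R^D$ and $z\in\R^m$. Let $\sigma_{jl}$ be independent uniform signs, and put
\[
a_j(x)=\frac1{\sqrt D}\sum_{l=1}^D\sigma_{jl}\sin y_{jl}.
\]
Then $|\nabla a_j|\le1$ and $\|\nabla^2a_j\|\le D^{-1/2}$. If $X$ is independent of the signs of block $j$, Hoeffding's inequality gives
\begin{equation}\label{fresh}
\PP\big(|a_j(X)|>\Delta/4\big)\le2e^{-\Delta^2/32}=o(N^{-2}).
\end{equation}
Define
\begin{gather*}
t_0(x)=5N\Delta\big(1-H(z)/S\big),\qquad t_j(x)=(2N-j)\Delta-a_j(x)\quad(1\le j\le N),\\
G_k=A\max\{0,t_0,t_1,\dots,t_k\},\qquad g=|x|^2+G_N,\qquad
f=\tfrac14|z|^2+\e\sum_l\cos(\omega z_l).
\end{gather*}
We have $0\preceq\nabla^2f\preceq I_d$. For $j\ge1$ we have $A\|\nabla^2t_j\|\le1$, and \eqref{Sbig} gives $A\|\nabla^2t_0\|\le5AN\Delta/(16S^2)\le1$. So $g$ is a maximum of $1$-strongly convex functions. Near the origin the maximum is attained by $t_0$, and hence $x^*=0$.

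\emph{Step 2: the target.}
Let $\pi_0\propto e^{-|x|^2-f}$, so that $\pi\propto e^{-G_N}\pi_0$. Under $\pi_0$, the vector $y\sim\cN(0,\frac12I)$ is independent of $z$.

Shift each $y_{jl}$ by $\sigma_{jl}\vartheta$, where $\vartheta=6N\Delta/\sqrt D\le1$. The shift has squared norm $36N^3\Delta^2$. After it, $a_j$ has mean $\sqrt D\,e^{-1/4}\sin\vartheta\ge3N\Delta$, so $t_1,\dots,t_N\le0$ with probability at least $\frac12$. Also $\pi_0(t_0\le0)\ge\frac12$ by Lemma \ref{Lgate}(ii). Lemma \ref{Ltilt}(iii) therefore gives
\[
\E_{\pi_0}e^{-G_N}\ge\pi_0(G_N=0)\ge\tfrac18e^{-72N^3\Delta^2}.
\]
On $\{a_N\le N\Delta/2\}$ we have $G_N\ge At_N\ge75N^3\Delta^2$. Thus, for every choice of signs,
\begin{equation}\label{target2}
\pi(a_N\le N\Delta/2)\le8e^{-3N^3\Delta^2}=o(1).
\end{equation}

\emph{Step 3: each query reveals one block.}
Consider an algorithm with at most $N-1$ queries. In a \emph{simulated run}, answer the $k$th query using $G_k$ in place of $G_N$. The $k$th query is then independent of the signs of blocks $k,\dots,N$. Let $X$ be the queried point for a local query, and the returned draw for a sampling query. We claim that, with probability $1-o(1/N)$,
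\begin{equation}\label{hidden}
t_j(X)<\max\{t_0(X),t_k(X)\}\qquad\text{for all }j>k .
\end{equation}
The point $X$ is independent of the signs of blocks $j>k$. By \eqref{fresh}, we may assume that $t_j(X)\le(2N-k-\frac34)\Delta$ for these $j$. It then suffices to show that $a_k(X)\le\Delta/2$ or $H(X)\le S/2$, where $H(X)$ is evaluated on the $z$-part of $X$. For a local query the first alternative follows from \eqref{fresh}. For a sampling query, $X$ has law proportional to $e^{-G_k}\cN(p,vI_d)$, and there are two cases.

Suppose that $v\omega^2<\log m$, so that $v\le\Delta/(16A)$. By \eqref{fresh}, we may assume that $|a_k(p)|\le\Delta/4$. Under the Gaussian, $a_k$ is $v$-subgaussian with mean $e^{-v/2}a_k(p)\le\Delta/4$. Given all coordinates outside block $k$, the function $G_k$ is an $A$-Lipschitz function of $a_k$. By Lemma \ref{Ltilt}(i), the probability that $a_k(X)>\Delta/2$ is at most
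\[
\exp\Big(\frac{A\Delta}4-\frac{\Delta^2}{32v}\Big)\le e^{-A\Delta/4}=o(1/N).
\]

Suppose that $v\omega^2\ge\log m$. Under the Gaussian, $H$ is $1$-subgaussian with mean at most $1\le S/4$. Given $y$, the function $G_k$ is a $(5AN\Delta/S)$-Lipschitz function of $H$. By Lemma \ref{Ltilt}(i) and \eqref{Sbig}, the probability that $H(X)>S/2$ is at most
\[
\exp\Big(\frac{5AN\Delta}4-\frac{S^2}{32}\Big)=o(1/N).
\]
This proves the claim.

\emph{Step 4: conclusion.}
When \eqref{hidden} holds, $G_N=G_k$ near $X$, so a local query has received its true answer. Since $G_N\ge G_k$ everywhere, Lemma \ref{Ltilt}(ii) lets us couple the true answer to a sampling query so that it equals $X$ on the same event. Hence the true and simulated runs agree with probability $1-o(1)$.

The simulated output is independent of the signs of block $N$. By \eqref{fresh}, the true output therefore satisfies $a_N\le N\Delta/2$ with probability $1-o(1)$, on average over the signs. Comparing with \eqref{target2}, the total variation error is $1-o(1)$ for some choice of signs. \qed

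\subsection{Proofs of Theorem \ref{T3} and Corollary \ref{C2}}
In this subsection and in Appendix B, $o(1)$ refers to $\kappa\to\infty$, uniformly in the other parameters. We need a chain that proximal queries cannot shortcut. It is constructed in Appendix B.

\begin{lemma}\label{Lchain}
Let $\kappa$ be large, $N=\lfloor\sqrt\kappa/400\rfloor$ and $D=\lceil\kappa^6\rceil$. There are independent random vectors $\xi_1,\dots,\xi_N$, smooth functions $F_k:\R^{ND}\to\R$ determined by $\xi_1,\dots,\xi_k$, and a set $E\subseteq\R^{ND}$ determined by $\xi_N$, with the following properties.
\begin{itemize}
\item[(i)] For all $k$, we have $0\le F_k\le\kappa^5$, $|\nabla F_k|\le\kappa^5$ and $-\frac14I\preceq\nabla^2F_k\preceq\frac\kappa2I$.
\item[(ii)] Fix $k\in[N]$, $p\in\R^{ND}$ and $\xi_1,\dots,\xi_{k-1}$. With probability at least $1-\kappa^{-2}$, we have $F_N=F_k$ near every point $y$ that satisfies $y=p-t\nabla F_k(y)$ for some $t\in[0,1]$.
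\item[(iii)] We have $\sup_p\PP(p\in E)=o(1)$. The probability measure $\mu\propto e^{-|y|^2-F_N(y)}$ satisfies $\E\,\mu(E)=1-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{T3}]
\emph{Step 1: the instance.}
Let $Q=n\kappa T/\beta$. In \eqref{gate} take $\omega=Q^6$, $\e=Q^{-14}$ and $m=\lceil Q^{54}\rceil$, so that $S\ge Q^{13}/8$. Since $ND+nm\le Q^{55}\le d$, we may split $x$ into $y\in\R^{ND}$, blocks $z_1,\dots,z_n\in\R^m$, and unused coordinates. Define
\[
\bar\Gamma(z)=\prod_{i=1}^n\Gamma(z_i),\qquad
\psi_i(x)=|x|^2+\bar\Gamma(z)F_N(y)+n\e\sum_{l=1}^m\cos(\omega z_{il}).
\]
Each component carries one ripple, and the gate $\bar\Gamma$ requires all $n$ of them.

By Lemmas \ref{Lgate}(iii) and \ref{Lchain}(i), the terms of $\nabla(\bar\Gamma F_N)$ and $\nabla^2(\bar\Gamma F_N)$ in which $\bar\Gamma$ is differentiated have norm at most $Cn\kappa^5\omega/S=o(1)$. Also $n\e\omega^2\le\beta/Q$. Hence
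\[
I_d\preceq\nabla^2\psi_i\preceq\kappa I_d,\qquad
\|\nabla^2\psi_i-\nabla^2P\|\le n\e\omega^2\le\beta,\qquad
|\nabla(\bar\Gamma F_N)|\le2\kappa^5 .
\]
The same bounds hold with any $F_k$ in place of $F_N$. The minimizer of $P$ is $0$.

\emph{Step 2: the target.}
Let $\pi_0$ be the target with $F_N$ replaced by $0$. Lemma \ref{Lgate}(ii) with $v=\frac12$ gives $\pi_0(\bar\Gamma\ne1)\le ne^{-S^2/2}$. Since $\pi\le e^{\kappa^5}\pi_0$, it follows that $\pi(\bar\Gamma\ne1)=o(1)$. Given $\bar\Gamma=1$, the vector $y$ has law $\mu$. By Lemma \ref{Lchain}(iii),
\begin{equation}\label{target3}
\E\,\pi(y\in E)=1-o(1).
\end{equation}

\emph{Step 3: sampling queries.}
A sampling query $(\lambda,w)$ to $P_I$ returns a draw from $\rho\propto e^{-\bar\Gamma F_N}\rho_0$. Here $\rho_0$ is $(1+\lambda)$-strongly log-concave and does not depend on $\xi_1,\dots,\xi_N$. Pick $i\notin I$. Under $\rho_0$, the block $z_i$ is Gaussian with covariance $(2+\lambda)^{-1}I_m$.

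If $\omega^2\ge(2+\lambda)\log m$, then Lemmas \ref{Ltilt}(ii) and \ref{Lgate}(i) give
\[
\TV(\rho,\rho_0)\le\rho_0(\Gamma(z_i)\ne0)\le e^{-S^2/32}.
\]
Otherwise $1+\lambda\ge\omega^2/(2\log m)$, and \eqref{lsi} gives $\TV(\rho,\rho_0)\le2\kappa^5\sqrt{\log m}/\omega$. As $T\kappa^5\le Q^5$, in both cases $\TV(\rho,\rho_0)=o(1/T)$.

\emph{Step 4: snapshots and conclusion.}
Consider an algorithm with at most $\sqrt\kappa/500\le N-1$ snapshots. In a simulated run, answer each sampling query from $\rho_0$, and answer the $k$th snapshot using $F_k$ in place of $F_N$. The parameters of that snapshot are independent of $\xi_k,\dots,\xi_N$.

If the snapshot comes from a proximal query $(\lambda,w)$, the first-order condition in $y$ reads
\[
y=p-t\nabla F_k(y),\qquad p=\frac{w_y}{2+\lambda},\qquad t=\frac{\bar\Gamma(z)}{2+\lambda}\in[0,1],
\]
where $w_y$ is the $y$-part of $w$. A named point satisfies the same equation with $p=y$ and $t=0$. By Lemma \ref{Lchain}(ii), with probability at least $1-\kappa^{-2}$ we have $F_N=F_k$ near $y$. On this event all the returned germs are correct. For a proximal query the returned point is also a critical point of the true strongly convex objective, so it is the true minimizer.

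Together with Step 3, this shows that the true and simulated runs can be coupled to agree with probability $1-o(1)$. The simulated output is independent of $\xi_N$, so its $y$-part lies in $E$ with probability $o(1)$. By \eqref{target3}, the total variation error is $1-o(1)$ for some realization of $\xi_1,\dots,\xi_N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Use the preceding instances with $n=2$, $\beta=1$ and $T=\lceil\sqrt\kappa\rceil$, where $(4\kappa^{3/2})^{55}=d$. Put $g=\psi_1$ and $f=P-\psi_1$. Neither $f$ nor $x^*=0$ depends on $\xi_1,\dots,\xi_N$, and Assumption \ref{A1} holds. A local or proximal query to $g$ is answered by one snapshot. A sampling query to $g$ is a sampling query to $P_{\{1\}}$. Hence more than $\sqrt\kappa/500\ge c\,d^{1/165}$ queries are needed.
\end{proof}

\section{Conclusion}

In optimization, a surrogate whose Hessian is within a constant of the true one is as good as the objective itself, up to a logarithmic number of calls. In sampling this is false. By \eqref{onecall} and Theorem \ref{T1}, one exact draw from the surrogate suffices when $\beta\le d^{-1/2}/2$, whereas polynomially many draws are needed when $\beta=d^{-1/2+\gamma}$ for any fixed $0<\gamma\le1$. In particular, composite log-concave sampling is polynomially harder than smooth log-concave sampling.

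We have not determined the exact complexity. At constant condition number, the exponent of $d$ for sampling queries lies between our $1/3$ and the $1/2$ of \cite{LC}. Our proofs also use the isotropy of the Gaussian factor in the RGO.

Finally, we do not settle the question of \cite{CCDR} on the optimal number of component gradients. Theorem \ref{T3} charges an exact component gradient as a whole snapshot, so it does not exclude fast methods that make many cheap gradient queries. It shows that such a method cannot be built from black-box samplers for proper sub-sums and $o(\sqrt\kappa)$ snapshots alone.

\appendix

\section{Proofs of Lemmas \ref{Lgate} and \ref{Ltilt}}

\subsection{Proof of Lemma \ref{Lgate}}
Under any product measure, $H$ is $1$-subgaussian.

(i) We have $|\E\cos(\omega Z_l)|\le e^{-v\omega^2/2}\le m^{-1/2}$. Hence $\E H(Z)\le1\le S/4$, and the subgaussian tail bound gives the claim.

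(ii) Let $X=-\cos(\omega\zeta)$ with $\zeta\sim\cN(0,v)$. Then $\E X=-e^{-v\omega^2/2}\ge-\e/20$ and $\E X^2=\frac12(1+e^{-2v\omega^2})\ge\frac12$. Since $|X|\le1$, the mean value theorem gives $Xe^{\e X}\ge X+\e e^{-\e}X^2$. Therefore
\[
\E[-\cos(\omega Z_l)]=\frac{\E[Xe^{\e X}]}{\E e^{\e X}}
\ge e^{-\e}\Big(\frac{\e e^{-\e}}2-\frac\e{20}\Big)\ge\frac\e4 .
\]
So $\E H(Z)\ge2S$, and the tail bound gives the claim.

(iii) The bounds on $H$ follow by differentiation, since $\nabla^kH$ is a diagonal tensor for $k\ge2$. The chain rule gives $|\nabla\Gamma|\le C\omega/S$ and $\|\nabla^2\Gamma\|\le C\omega^2/S^2+C\omega^2/(S\sqrt m)$. Finally, $S\le\sqrt m$. \qed

\subsection{Proof of Lemma \ref{Ltilt}}
(i) We may take $\mu=0$. We may also take $t\ge sv$, since otherwise the bound exceeds $1$. The function $x\mapsto e^{-\ell(x)-sx}$ is nonincreasing. Hence the law reweighted by $e^{-\ell(X)}$ is stochastically dominated by the law reweighted by $e^{sX}$. Put $\theta=t/v-s\ge0$. Since $\E e^{sX}\ge1$, the probability in question is at most
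\[
\E\big[e^{sX}1_{\{X>t\}}\big]\le e^{-\theta t}\,\E e^{(s+\theta)X}\le e^{st-t^2/(2v)} .
\]

(ii) Generate $X'$ by rejection sampling from $\rho$ with acceptance probability $e^{-u}$, using $X$ as the first proposal.

(iii) The density of the law of $Y+u$ with respect to the law of $Y$ has second moment $e^{2|u|^2}$. The Cauchy--Schwarz inequality gives $\frac14\le\PP(Y+u\in E)^2\le e^{2|u|^2}\,\PP(Y\in E)$. \qed

\section{Proof of Lemma \ref{Lchain}}

Set
\[
\Delta=\log\kappa,\qquad U=16N\Delta,\qquad\Theta=120NU\le\kappa\log\kappa .
\]
Choose a smooth even convex function $W$ such that $W=0$ on $[-\Delta,\Delta]$, $W'=\Theta$ on $[2\Delta,\infty)$, and $W''\le2\Theta/\Delta=3840N^2$. Then $\Theta(|t|-2\Delta)\le W(t)\le\Theta|t|$.

Write $y=(y_1,\dots,y_N)$ with $y_j\in\R^D$. Let $\xi_j=(\alpha_{jl},\alpha'_{jl})_{l\le D}$ consist of independent uniform phases in $[0,2\pi)$. Define
\[
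a_j(y)=\frac1{\sqrt D}\sum_{l=1}^D\sin(y_{jl}+\alpha_{jl}),\qquad
b_j(y)=\frac1{\sqrt{\kappa D}}\sum_{l=1}^D\sin(\sqrt\kappa\,y_{jl}+\alpha'_{jl}).
\]
Put $a_j^\pm=a_j\pm b_j$ for $j\ge1$ and $a_0^-=U$, and let
\[
h_j=a_j^+-a_{j-1}^-,\qquad F_k=\sum_{j=1}^kW(h_j),\qquad E=\{a_N>U/2\}.
\]
Under a Gaussian measure $b_j$ is small, so $a_j^+$ and $a_j^-$ move together and the chain is connected. However, their gradients are almost orthogonal. A minimization that pushes on $a_j^+$ therefore leaves $a_j^-$ almost unchanged. Note that
\[
|\nabla a_j^\pm|\le2,\qquad\|\nabla^2a_j^\pm\|\le\tau:=2\kappa^{-5/2}.
\]

\subsection{Proof of (i)}
We have $|h_j|\le4\sqrt D+U$. Hence $0\le F_k\le N\Theta(4\sqrt D+U)\le\kappa^5$ and $|\nabla F_k|\le4N\Theta\le\kappa^5$. Next,
\[
\nabla^2F_k=\sum_{j\le k}W''(h_j)\nabla h_j\nabla h_j^{\rm T}+\sum_{j\le k}W'(h_j)\nabla^2h_j .
\]
Each block occurs in at most two of the $h_j$, so $\sum_j\langle\nabla h_j,e\rangle^2\le16|e|^2$ for every vector $e$. The first sum therefore lies between $0$ and $61440N^2I\preceq0.4\kappa I$. The second sum is block diagonal and has norm at most $2\Theta\tau=o(1)$.

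\subsection{Proof of (ii)}
For fixed $p$, the variables $a_j(p)$ and $b_j(p)$ are centred and $1$-subgaussian. Moreover,
\[
R:=\langle\nabla a_k^+(p),\nabla a_k^-(p)\rangle
=\frac1D\sum_{l=1}^D\big(\cos^2(p_{kl}+\alpha_{kl})-\cos^2(\sqrt\kappa\,p_{kl}+\alpha'_{kl})\big)
\]
has mean zero and variance at most $1/D$. Thus, outside an event of probability at most $4Ne^{-\Delta^2/128}+\Theta^2/D\le\kappa^{-2}$, we have
\begin{equation}\label{good}
\Theta|R|\le1,\qquad|a_j(p)|,\,|b_j(p)|\le\Delta/8\quad\text{for all }j\ge k .
\end{equation}

Assume \eqref{good}, and let $y=p-t\nabla F_k(y)$ with $t\in[0,1]$. Then $y_j=p_j$ for $j>k$. Block $k$ enters $F_k$ only through $a_k^+$, so
\[
y_k=p_k-\theta\,\nabla_{y_k}a_k^+(y)\qquad\text{for some }|\theta|\le\Theta .
\]
In particular $|y_k-p_k|\le2\Theta$. Taylor's formula gives
\[
|a_k^-(y)-a_k^-(p)+\theta R|\le6\tau\Theta^2\le1 .
\]
Hence $|a_k^-(y)|\le\Delta/4+2$, and so $|h_j(y)|\le\Delta/2+2<\Delta$ for every $j>k$. All the terms $W(h_j)$ with $j>k$ thus vanish near $y$.

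\subsection{Proof of (iii)}
For fixed $p$, Hoeffding's inequality gives $\PP(p\in E)\le e^{-U^2/8}=o(1)$.

Let $\gamma=\cN(0,\frac12I)$, so that $\mu\propto e^{-F_N}\gamma$. We first bound the normalizing constant from below. Let $Y\sim\gamma$ be independent of the phases, and put
\[
s=2e^{1/4}U,\qquad u_{jl}=\frac{s\cos\alpha_{jl}}{\sqrt D}.
\]
Then $|u_j|\le s$ and $|u|^2\le7NU^2$. Since $\|\nabla^2a_j\|\le D^{-1/2}$,
\[
\Big|a_j(Y+u)-a_j(Y)-\frac sD\sum_{l=1}^D\cos(Y_{jl}+\alpha_{jl})\cos\alpha_{jl}\Big|
\le\frac{s^2}{\sqrt D}=o(1).
\]
Jointly over $Y$ and the phases, the last term inside the absolute value has mean $se^{-1/4}/2=U$ and variance at most $s^2/D$. The variable $a_j(Y)$ is centred and $1$-subgaussian. The same is true of $b_j(Y+u)$, because the phases $\alpha'_{jl}$ are independent of $(Y,u)$.

With joint probability $1-o(1)$, we therefore have
\[
|a_j(Y+u)-U|\le\Delta/4\quad\text{and}\quad|b_j(Y+u)|\le\Delta/4\qquad\text{for all }j,
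\]
and then $F_N(Y+u)=0$. By Markov's inequality and Lemma \ref{Ltilt}(iii), with probability $1-o(1)$ over the phases,
\begin{equation}\label{Z}
\E_\gamma e^{-F_N}\ge\gamma(F_N=0)\ge\tfrac14e^{-14NU^2}.
\end{equation}

Now put $B=b_N+2\sum_{j<N}b_j$, so that $\sum_jh_j=a_N-U+B$. Outside $E$, either $B\ge U/4$ or $\sum_j|h_j|\ge U/4$. In the second case,
\[
F_N\ge\Theta\big(U/4-2N\Delta\big)=15NU^2 .
\]
For the first case, note that $B(y)$ is centred and $(4N/\kappa)$-subgaussian in the phases for each fixed $y$. Hence
\[
\E\,\gamma(B\ge U/4)\le\exp\Big(-\frac{\kappa U^2}{128N}\Big)\le e^{-16NU^2}.
\]
By Markov's inequality, $\gamma(B\ge U/4)\le e^{-15NU^2}$ with probability $1-o(1)$. Combining the two cases with \eqref{Z} gives $\mu(E^c)\le8e^{-NU^2}$ with probability $1-o(1)$. \qed

\end{document}
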